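\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assu}[theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\avg}{avg}

\begin{document}
\title{The chemotaxis-consumption model is globally well-posed\\ in nonsmooth composite media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the fully parabolic chemotaxis system with signal consumption has a unique global bounded solution for data of any size, in every dimension, in composite media with rough interfaces. The two diffusivities, the sensitivity and the uptake rate may jump independently, and by any amount, across an arbitrary Ahlfors regular set of codimension one. The outer boundary need only be Lipschitz. The solution is H\"older continuous for positive times and converges exponentially to a constant state. The entropy inequality behind the known results for smooth homogeneous media is available here only away from the interfaces and the boundary. We cross these sets by a packing estimate and an induction on the supremum of the signal.
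\end{abstract}

\section{Introduction}

This paper rules out blow-up for the \emph{chemotaxis-consumption model}
\begin{align}
u_t&=\dive(D\nabla u-\chi u\nabla v)&&\text{in }\Omega\times(0,\infty),\label{e-u}\\
v_t&=\dive(d\nabla v)-\beta uv&&\text{in }\Omega\times(0,\infty),\label{e-v}
\end{align}
in a bounded Lipschitz domain $\Omega\subset\R^n$, $n\ge2$, with the no-flux and initial conditions
\begin{equation}\label{e-bc}
\nu\cdot(D\nabla u-\chi u\nabla v)=\nu\cdot d\nabla v=0\ \text{ on }\partial\Omega,\qquad (u,v)(\cdot,0)=(u_0,v_0).
\end{equation}
The domain consists of different materials. The coefficients $D,d,\beta>0$ and $\chi\ge0$ are constant in each of them, and the interfaces may have edges, vertices and junctions.

Let us explain the difficulty. The system is invariant under $(u,v)\mapsto(r^2u,v)(rx,r^2t)$, so the obvious bound $v\le\|v_0\|_\infty$ is critical, and the conservation of mass is supercritical for $n\ge3$. For large data one relies on the entropy
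\begin{equation}\label{e-ent}
\int u\log u+\frac{\chi}{2\beta}\int\frac{|\nabla v|^2}{v},
\end{equation}
whose dissipation comes from Bochner's identity and controls $\nabla^2v$ in $L^2$ and $\nabla v$ in $L^4$. A smooth boundary contributes a curvature term of lower order. A re-entrant edge or a jump of the coefficients, in contrast, looks the same at every scale. There $\nabla^2v$ need not be square integrable. At a junction of materials with high contrast, the integrability exponent of $\nabla v$ may exceed $2$ by an arbitrarily small margin.

Our aim is to show that all solutions are nevertheless global and bounded. The precise statement is Theorem~\ref{t-main}.

\subsection{Biological background}

Here $u$ is the density of a bacterial population and $v$ is the concentration of oxygen or of a nutrient. The bacteria swim towards this substance and use it up. Models of this kind go back to Keller and Segel \cite{KS}, and they form the chemotactic part of the description of bacterial suspensions by Tuval et al.\ \cite{Tuval}. In a habitat such as a layered gel or a sediment, motility, diffusivity and uptake change abruptly from one material to the next. The weak formulation of \eqref{e-u}--\eqref{e-bc} expresses that $u$, $v$ and their normal fluxes are continuous across the interfaces.

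\subsection{Context and related work}

The following results concern constant coefficients and smooth domains. The functional \eqref{e-ent} was introduced and exploited in \cite{DLM,W12}. It yields global classical solutions in the plane \cite{W12,JWZ}. For $n\ge3$, Tao \cite{Tao} proved boundedness when $\chi\|v_0\|_\infty$ is small. For large data, eventually smooth weak solutions were constructed by Tao and Winkler \cite{TW} and by Lankeit and Winkler \cite{LW25}; see also the survey \cite{LW23}. Whether singularities can form was open until Shi, Wang and Yang excluded them, first in $\R^3$ \cite{SWY1} and then in bounded $C^\infty$ domains of any dimension \cite{SWY2}. The latter is the closest earlier result. Its proof uses that the curvature of the boundary tends to zero under magnification.

Much less is available in nonsmooth geometries. Horstmann, Meinlschmidt and Rehberg \cite{HMR} proved local well-posedness of Keller--Segel systems with general reaction terms on a large class of Lipschitz domains for $n\le3$. Hieber, Kozono, Monniaux and Tolksdorf \cite{HKMT} obtained local solutions, and global ones for small data, for fluid-coupled versions on Lipschitz domains. The global weak solutions of \cite{CG} require additional elliptic regularity of the domain. We know of no published regularity theorem for large data with discontinuous coefficients, nor of one for constant coefficients on general Lipschitz domains.

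\subsection{Strategy and outline}

The central estimate says that the flux $|\nabla u|+\chi u|\nabla v|$, integrated over a parabolic cube, is controlled by the amount of cells nearby. Let $\Sigma$ be the union of the interfaces and the boundary. Away from $\Sigma$, the estimate follows from a localized entropy inequality with normalized density, an idea we take from \cite{SWY1,SWY2}. Summing these bounds over a Whitney decomposition gives a logarithmic divergence, even for bounded $u$. We remove it in two steps.

First, in a cube with few cells, the places on $\Sigma$ where the density becomes large at some smaller scale have small total area. Second, we use induction on $m=\sup v$. In a given cube, consider the last time $t_0$ at which $v$ comes close to $m$. Before $t_0$ there are few cells, since they would have consumed the signal. After $t_0$ the induction hypothesis applies. What remains is a single row of small cubes along $\Sigma\times\{t_0\}$. As $\Sigma$ has codimension one, this row reproduces the unknown constant with the factor one. Mass conservation then gives a strict gain. This scheme is akin to the extrapolation of Carleson measures \cite{LM}.

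Section~\ref{s-not} fixes the setting and Section~\ref{s-pre} collects local estimates. The main result is stated and proved in Section~\ref{s-main}. Section~\ref{s-end} discusses its scope.

\section{Notation, assumptions and definitions}\label{s-not}

Distances in $\R^n$ are taken in the maximum norm. We write $K(x,r)$ for the open cube with centre $x$ and radius $r$, and $K_r=K(0,r)$. For $z=(x,t)$ let
\[
Q=Q(z,r)=K(x,r)\times(t-r^2,t+r^2),\qquad \lambda Q=Q(z,\lambda r).
\]
Note that these cubes extend into the future. Mean values are denoted by $\avg$, and H\"older norms on space-time sets are parabolic.

\subsection{Assumptions}

We use the condition of Ahlfors regularity for a closed set $\Sigma$:
\begin{equation}\label{e-ahl}
C^{-1}r^{n-1}\le\mathcal H^{n-1}(\Sigma\cap K(y,r))\le Cr^{n-1}\qquad\text{for all }y\in\Sigma .
\end{equation}

\begin{assu}\label{a-1}
\begin{enumerate}[i)]
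\item $\Omega$ is a bounded Lipschitz domain: every boundary point has a neighbourhood $U$ and a bi-Lipschitz map of $K_1$ onto $U$ which takes $K_1\cap\{x_n>0\}$ onto $U\cap\Omega$.
\item $\Sigma_0\subset\R^n$ is compact, possibly empty, and satisfies \eqref{e-ahl} for $0<r\le1$.
\item $D,d,\beta,\chi$ are bounded and locally constant on $\Omega\setminus\Sigma_0$. The first three have a positive lower bound, and $\chi\ge0$.
\item $u_0\in L^\infty(\Omega)$ and $v_0$ is H\"older continuous on $\overline\Omega$. Both are nonnegative and not identically zero.
\end{enumerate}
\end{assu}

For example, $\Sigma_0$ may be the union of the boundaries of finitely many Lipschitz subdomains.

\subsection{The local setting}

\begin{definition}\label{d-loc}
A \emph{local solution} in $8Q$ is a bounded weak solution, with $u\ge0$ and $0<v\le M$, of
\begin{equation}\label{e-loc}
\mu u_t=\dive(a\nabla u-ub\nabla v),\qquad \mu v_t=\dive(\hat a\nabla v)-\mu\beta uv\qquad\text{in }8Q .
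\end{equation}
Here $\mu(x)$ and $\beta(x)$ lie between positive constants, the matrices $a(x)$ and $\hat a(x)$ are symmetric, bounded and uniformly elliptic, and the matrix $b(x,t)$ is bounded. Moreover, we require a nonempty closed set $\Sigma\subset\R^n$, satisfying \eqref{e-ahl} for all $r>0$, with the following property. Over each cube in the base of $8Q$ which avoids $\Sigma$, a uniformly bi-Lipschitz change of the space variable turns \eqref{e-loc} into \eqref{e-u}--\eqref{e-v} with constant coefficients as in Assumption~\ref{a-1}~iii), except that $\chi$ may be switched off from some time on.
\end{definition}

Bounded solutions of \eqref{e-u}--\eqref{e-bc} give local solutions. Near the boundary, pull back by a chart and reflect evenly. Let $\Sigma$ be the union of the preimage of $\Sigma_0$ in the upper half of $K_1$, its mirror image, $\partial K_1$ and $\{x_n=0\}$. At interior points do the same without reflection. The option to switch off $\chi$ will let us continue a solution beyond any given time.

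The letters $c,C,\gamma$ denote positive \emph{structural} constants, which depend only on $n$, $M$ and the bounds in Definition~\ref{d-loc}. Further dependencies are shown by subscripts. We put
\[
\rho(x)=\operatorname{dist}(x,\Sigma),\qquad \sigma=\mathcal H^{n-1}|_\Sigma,\qquad f=|\nabla u|+u|b\nabla v| .
\]
A cube $Q$ is \emph{regular} if $8Q$ does not meet $\Sigma\times\R$. With the exponent $p\in(0,\frac12)$ from Lemma~\ref{l-en} below, define for $Q=Q(z,r)$
\[
N(Q)=r^2\big(\avg_{4Q}u^p\big)^{1/p},\qquad E(Q)=r^{-n}\iint_{4Q}|\nabla v|^2,\qquad F(Q)=r^{1-n}\iint_Qf .
\]
These quantities and the structural constants are invariant under translation and scaling. \emph{Unless stated otherwise, $Q=Q(0,1)$, $(u,v)$ is a local solution in $8Q$, and $N,E,F$ refer to $Q$.} All statements are also used in rescaled form. We disregard the trivial case $N=0$.

\section{Preliminaries: some local estimates}\label{s-pre}

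\subsection{Linear and geometric tools}

Let $\mathcal L=\mu\partial_t-\dive(a\nabla)$, or the same operator with $\hat a$. The De Giorgi--Nash--Moser theory \cite{LSU,Moser,SC} provides the following for every sufficiently small $\alpha>0$. We fix such an $\alpha$.
\begin{enumerate}[(L1)]
\item If $\mathcal Lw=g$ in $Q$, then $\|w\|_{C^\alpha(Q/2)}\le C(\|w\|_{L^1(Q)}+\|g\|_\infty)$. The corresponding estimate holds up to the initial time for $C^\alpha$ initial values. Nonnegative supersolutions satisfy the weak Harnack inequality with exponent $1$.
\item If $\mathcal Lw=0$ in $Q$, then $\iint_{\theta Q}|\nabla w|^2\le C\theta^{n+2\alpha}\iint_Q|\nabla w|^2$ for $\theta\le1$.
\item If $\mathcal Lw=\dive g$ in $Q$ and $\iint_{Q(z,r)}|g|^2\le S^2r^{n+2\alpha}$ whenever $Q(z,r)\subset Q$, then $\|w\|_{C^\alpha(Q/2)}\le C(S+\|w\|_{L^2(Q)})$.
\end{enumerate}
Here (L3) follows from (L2), with a larger exponent, by Campanato's iteration. We also use the Sobolev inequality
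\begin{equation}\label{e-sob}
\|w\|_{L^{2+4/n}}^2\le C\Big(\sup_t\int w^2+\iint|\nabla w|^2\Big)
\end{equation}
for compactly supported $w$. By \emph{absorption} we mean the iteration lemma \cite[Lemma~6.1]{Giusti} on nested cubes. Combined with interpolation, it allows one to lower the exponent on the right of a reverse H\"older inequality to any positive number.

The set $\Sigma$ has a dyadic structure \cite{Christ,HK}. For each $r\in2^{\mathbb Z}$ there is a Borel partition of $\Sigma$ into \emph{cells} of size $r$, and these partitions are nested. A cell $A$ of size $r$ has diameter at most $r$ and contains $\Sigma\cap K(y_A,c_0r)$ for some $y_A\in A$, with $c_0\le1$ structural. Thus $\sigma(A)$ is comparable to $r^{n-1}$. Fix a Borel nearest point map $\pi\colon\R^n\to\Sigma$. The \emph{box} over $A$ at time $t$ is
\[
T=T(A,t)=\{x:\pi(x)\in A,\ \rho(x)<r\}\times(t-r^2,t+r^2).
\]
It lies in $Q_T=Q((y_A,t),2r)$. We write $r_T=r$ and $N(T)=N(Q_T)$.

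By \eqref{e-ahl}, the measure $\kappa^{-1}1_{\{\rho<\kappa\}}dx$ gives mass at most $Cr^{n-1}$ to every cube of radius $r$. Maz'ya's trace theorem \cite[\S1.4]{Mazya} therefore yields
\begin{equation}\label{e-trace}
\int_{\{\rho<\kappa\}}|w|\le C\kappa\int|\nabla w|\qquad\text{for compactly supported }w\in W^{1,1}(\R^n).
\end{equation}
Finally, testing the equation for $u$ with a Lipschitz cutoff gives the mass balance
\begin{equation}\label{e-bal}
\int_{K_r}u(t)\le C\int_{K_{r'}}u(t')+\frac{C}{r'-r}\Big|\int_t^{t'}\!\!\int_{K_{r'}}f\Big|,\qquad r<r'.
\end{equation}

\subsection{Energy estimates}

Testing the second equation with $v\eta^2$, for a cutoff $\eta$, shows that
\begin{equation}\label{e-E}
E\le\iint_{(15/2)Q}|\nabla v|^2\le C .
\end{equation}
Next we use functionals of the form $u^p\varphi(v)$, as in \cite{Tao}. For small $p$ they require no smallness of $v$.

\begin{lemma}\label{l-en}
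There is a structural $p\in(0,\frac12)$ such that, for all $k>0$ and $\eta\in C_c^\infty(8Q)$,
\begin{equation}\label{e-p}
\sup_t\int(u+k)^p\eta^2+\iint\big(|\nabla(u+k)^{p/2}|^2+u^{1+p}v\big)\eta^2\le C\iint(u+k)^p\big(|\nabla\eta|^2+|\eta\eta_t|\big).
\end{equation}
Consequently,
\begin{gather}
\|u\|_{L^{p(1+2/n)}(3Q)}\le CN,\qquad \iint_Qu\le C(F+N),\label{e-mass}\\
E(Q(z,\theta))\le C\theta^{2\alpha}E+C_\theta N^{p/(1+p)}\qquad\text{for }z\in2Q,\ \theta\le\tfrac18.\label{e-Edec}
\end{gather}
\end{lemma}

\begin{proof}
Let $\varphi(v)=5-(1+v/M)^2$, so that $1\le\varphi\le4$, $\varphi'\le-2/M$ and $\varphi''=-2/M^2$. Put $\xi=\nabla u/(u+k)$ and $j=a\xi-\frac u{u+k}b\nabla v$. The function $Z=(u+k)^p\varphi(v)$ satisfies
\[
\mu Z_t=\dive\big[(u+k)^p(p\varphi j+\varphi'\hat a\nabla v)\big]+(u+k)^p\big(\mathcal B-\mu\beta\varphi'uv\big),
\]
where
\begin{align*}
\mathcal B&=p(1-p)\varphi\,j\cdot\xi-p\varphi'(j\cdot\nabla v+\hat a\nabla v\cdot\xi)-\varphi''\hat a\nabla v\cdot\nabla v\\
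&\ge cp|\xi|^2+c|\nabla v|^2-Cp\big(|\xi||\nabla v|+|\nabla v|^2\big).
\end{align*}
These constants do not depend on $p$. For small $p$ we get $\mathcal B\ge c(p|\xi|^2+|\nabla v|^2)$. Multiply by $\eta^2$, integrate from $t$ to the final time and use Young's inequality. This gives \eqref{e-p}.

The first bound in \eqref{e-mass} follows by \eqref{e-sob}. The second follows from \eqref{e-p} and the Poincar\'e inequality $\|u(t)\|_{L^1(K_1)}\le C(\|\nabla u(t)\|_{L^1(K_1)}+\|u(t)\|_{L^p(K_1)})$.

By \eqref{e-p} and H\"older's inequality, $\iint_{3Q}uv\le CN^{p/(1+p)}$. Let $h$ solve $\mu h_t=\dive(\hat a\nabla h)$ in $3Q$ with the parabolic boundary values of $v$. Then $|v-h|\le M$, so $\iint_{3Q}|\nabla(v-h)|^2\le C\iint_{3Q}uv$. Applying (L2) to $h$ gives \eqref{e-Edec}.
\end{proof}

\begin{lemma}\label{l-small}
There are structural $m_0\in(0,M]$ and $\theta\in(0,1)$ such that $v\le m_0$ in $8Q$ implies $F\le CN$ and $N(\theta Q)\le N/2$.
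\end{lemma}

\begin{proof}
Repeat the computation for $u^2\varphi(v)$ with $\varphi=1+v^2/m_0$ and $m_0\le1$. Now $1\le\varphi\le2$, $0\le\varphi'\le2$ and $\varphi''=2/m_0$. The consumption term is nonpositive. The quadratic terms are at most
\[
-c|\nabla u|^2-cm_0^{-1}u^2|\nabla v|^2+C\big(u|\nabla u||\nabla v|+u^2|\nabla v|^2\big).
\]
For small $m_0$ we obtain, with $C$ independent of $m_0$,
\[
\sup_t\int u^2\eta^2+\iint\big(|\nabla u|^2+m_0^{-1}u^2|\nabla v|^2\big)\eta^2\le C\iint u^2\big(|\nabla\eta|^2+|\eta\eta_t|\big).
\]
By \eqref{e-sob} and absorption, the $L^2(3Q)$ norms of $u$, $\nabla u$ and $m_0^{-1/2}u\nabla v$ are at most $CN$. Hence $F\le CN$. Let $h$ solve $\mu h_t=\dive(a\nabla h)$ in $3Q$ with the parabolic boundary values of $u$. Then $\|u-h\|_{L^2(3Q)}\le Cm_0^{1/2}N$ and $\sup_{2Q}h\le CN$. Therefore $N(\theta Q)\le(C\theta^2+C_\theta m_0^{1/2})N$. Choose first $\theta$ and then $m_0$.
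\end{proof}

\subsection{A weak Harnack inequality for the density}

The next proof follows Moser \cite{Moser}. That \eqref{e-E} controls $\nabla\log u$ is also the basis of \cite{W15}.

\begin{lemma}\label{l-H}
Let $0<\tau<1$, and let $Q^\sharp\subset6Q$ be a cube of radius at least $\tau$ with initial time $t^\sharp$. If $u\le k$ on at least half of $Q^\sharp$, then
\[
\|u\|_{L^p(6Q\cap\{t<t^\sharp-\tau\})}\le C_\tau k .
\]
\end{lemma}

\begin{proof}
We may assume $k>0$. Let $\eta(x)$ be a cutoff with convex superlevel sets, equal to $1$ on $K_7$ and supported in $K_{15/2}$. Let $w=\log(u+k)$, and let $W(t)$ be its mean with respect to $\mu\eta^2dx$. Testing with $\eta^2/(u+k)$ and using the weighted Poincar\'e inequality, we find
\[
(W+g)'\ge c\int_{K_7}|w-W|^2,\qquad\text{where }g'=C+C\int_{K_{15/2}}|\nabla v|^2,\quad g(0)=0 .
\]
By \eqref{e-E}, $|g|\le C$. Put $V=W+g$. For $t<t^\sharp$ and $s>0$, the set of $x\in K_7$ with $w+g>V(t^\sharp)+s$ has measure at most $CV'(t)(s+V(t^\sharp)-V(t))^{-2}$. We integrate in $t$ and argue symmetrically for $t>t^\sharp$. Inside $7Q$ this gives
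\[
|\{t<t^\sharp,\ w>W(t^\sharp)+s\}|\le C/s,\qquad|\{t>t^\sharp,\ w<W(t^\sharp)-s\}|\le C/s .
\]
The second bound and the hypothesis yield $W(t^\sharp)\le\log k+C_\tau$. By \eqref{e-p} and \eqref{e-sob}, $u+k$ satisfies a reverse H\"older inequality from $L^p$ to $L^{p(1+2/n)}$ on nested cylinders in $7Q\cap\{t<t^\sharp\}$, with a constant polynomial in the inverse of their distance. This and the first bound allow us to apply the lemma of Bombieri and Giusti, see \cite[\S2.2, Lemma~2.2.6]{SC}. It bounds the required norm by $C_\tau e^{W(t^\sharp)}$.
\end{proof}

It follows that there are few cells before the signal is close to its maximum.

\begin{lemma}\label{l-F}
Let $m\in[m_0,M]$, $0<\tau<1$, and $v\le m$ in $8Q$. Suppose that $v(x_1,t_1)\ge m-\varepsilon$ at some point of $5Q$, where $\varepsilon$ is sufficiently small in terms of $\tau$. Then
\[
\|u\|_{L^p(5Q\cap\{t<t_1-\tau\})}\le C_\tau\varepsilon^{1/2}.
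\]
\end{lemma}

\begin{proof}
The function $w=m+\varepsilon-v$ is a positive continuous supersolution. For $Q^\sharp=Q((x_1,t_1-\tau/4),\tau/8)$, (L1) gives $\iint_{2Q^\sharp}w\le C_\tau\varepsilon$. Testing the equation for $w$ with $w^{-1/2}\eta^2$ gives
\[
\iint_{Q^\sharp}uv\le C\iint_{Q^\sharp}uvw^{-1/2}\le C_\tau\iint_{2Q^\sharp}w^{1/2}\le C_\tau\varepsilon^{1/2}.
\]
For small $\varepsilon$ we have $v\ge m_0/2$ on three quarters of $Q^\sharp$. Hence $u\le C_\tau\varepsilon^{1/2}$ on half of $Q^\sharp$, and Lemma~\ref{l-H} applies.
\end{proof}

\subsection{Bounded densities and regular cubes}

\begin{lemma}\label{l-S}
\begin{enumerate}[i)]
\item If $u\le H$ in $4Q$, then $\|u\|_{C^\alpha(2Q)}+F\le C_HN$.
\item There is a structural $\varepsilon_*>0$ with the following property. If $r_0\le\frac18$ and $N(Q(z,r))\le\varepsilon_*$ for all $z\in2Q$ and $r\le r_0$, then $\sup_Qu+F\le C_{r_0}N$.
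\end{enumerate}
\end{lemma}

\begin{proof}
i) By (L1) and Caccioppoli's inequality, $\iint_{Q(z,r)}|\nabla v|^2\le C_Hr^{n+2\alpha}$ for cubes in $\frac72Q$. On each such cube $Q'$, (L3) bounds the scaled $C^\alpha(Q'/2)$ norm of $u$ by $C_H\sup_{Q'}u$. By interpolation,
\[
\sup_{Q'/2}u\le\tfrac12\sup_{Q'}u+C_H(\avg_{Q'}u^p)^{1/p}.
\]
Absorption gives $\sup_{3Q}u\le C_HN$, and hence the H\"older bound. The bound for $F$ follows by testing with $u\eta^2$.

ii) Let $R(z)=\sup\{r\le r_0:Q(z,r)\subset2Q\}$. Let $z_1$ maximize $R^2u$, and put $r_1=u(z_1)^{-1/2}$. If $R(z_1)\ge8r_1$, then $u\le4r_1^{-2}$ in $Q(z_1,4r_1)$. Part i) then gives $1\le CN(Q(z_1,r_1))\le C\varepsilon_*$, which is false for small $\varepsilon_*$. So $R^2u\le64$, and $u\le C_{r_0}$ in $\frac32Q$. Now apply i) to small cubes covering $Q$.
\end{proof}

The following proposition is the only place where the entropy is used. It is a quantitative form of interior estimates in \cite{SWY1,SWY2}.

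\begin{proposition}\label{p-reg}
If $Q$ is regular, then $F\le CN$. If in addition $N$ is below a structural threshold, then $\sup_Qu\le CN$.
\end{proposition}

\begin{proof}
After covering $Q$ by smaller cubes and changing variables, we may assume that \eqref{e-u}--\eqref{e-v} hold with constant $D,d,\beta$ and with a nonincreasing $\chi=\chi(t)\ge0$ that has at most one jump. The solution is smooth on either side of the jump.

\emph{Step 1: the entropy.} For $k>0$ let $h=u\log(u/k)-u+k$, $\ell=\log v$ and $y=|\nabla v|^2/(2v)$. Then
\begin{align*}
h_t-D\Delta h&=-D|\nabla u|^2/u+\chi\nabla u\cdot\nabla v-\chi\dive\big(u\log(u/k)\nabla v\big),\\
y_t-d\Delta y&=-dv|\nabla^2\ell|^2-\beta\nabla u\cdot\nabla v-\beta uy .
\end{align*}
(If $u$ has zeros, use $u+\delta$ in $h$ and let $\delta\to0$.) The mixed terms cancel in the equation for $h+\chi y/\beta$, and the jump of $\chi$ has the favourable sign. We test this equation with $\eta^6$, where $\eta$ is a cutoff between $\lambda Q$ and $\lambda'Q$, $\frac12\le\lambda<\lambda'\le4$. An integration by parts gives
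\[
\int v|\nabla\ell|^4\eta^6\le C\int v|\nabla^2\ell|^2\eta^6+C\int v|\nabla\ell|^3\eta^5|\nabla\eta| .
\]
By Young's inequality, $v|\nabla\ell|^3\eta^5$ and $v|\nabla\ell|^2\eta^4$ are at most $\delta v|\nabla\ell|^4\eta^6+C\delta^{-2}|\nabla v|\eta^3$ for $0<\delta<1$. Also
\[
u|\log(u/k)||\nabla v|\eta^5\le\delta uy\eta^6+C\delta^{-1}u\log^2(u/k)\eta^4 .
\]
Put
\[
I(\lambda)=\|u\|_{L^{1+2/n}(\lambda Q)}+\iint_{\lambda Q}\Big(\frac{|\nabla u|^2}u+\chi u|\nabla v|^2\Big),\qquad k=\iint_{\lambda''Q}(u+|\nabla v|),
\]
where $\lambda'\le\lambda''\le4$. We combine the inequalities above with $u\le h+Ck$ and with \eqref{e-sob} for $\eta^3\sqrt u$. This yields
\[
I(\lambda)\le\frac{Ck}{(\lambda'-\lambda)^\gamma}\Big(1+\iint_{\lambda'Q}(u/k)^{1+\frac1{n+2}}\Big)\le\frac{C}{(\lambda'-\lambda)^\gamma}\Big(k+\sqrt{kI(\lambda')}\Big).
\]
By absorption,
\begin{equation}\label{e-I}
I(\lambda)\le C(\lambda''-\lambda)^{-\gamma}\iint_{\lambda''Q}(u+|\nabla v|).
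\end{equation}
A second absorption and \eqref{e-E} give $I(3)\le C(1+N)$. Hence $F\le C(1+N)$ by the Cauchy--Schwarz inequality. It remains to treat small $N$.

\emph{Step 2: decay.} Fix $z\in2Q$ and let
\[
X(r)=r^{-n}\iint_{Q(z,r)}u,\qquad Y(r)=r^{-n-1}\iint_{Q(z,r)}|\nabla v| .
\]
Rescale $Q(z,r)$ to $Q$, and suppose that $k=X+Y\le1$. Splitting at the level $u=k^{1/2}$ and using \eqref{e-I}, we get
\[
\iint_{Q/2}\chi u|\nabla v|\le Ck^{3/2}+Ck^{1/2}\Big(\iint_{Q/2\cap\{u>k^{1/2}\}}u\Big)^{1/2}\le Ck^{1+\frac1{2n}} .
\]
Subtract from $u$ and $v$ the heat potentials of $-\dive(1_{Q/2}\chi u\nabla v)$ and $-1_Q\beta uv$. The gradient of the heat kernel is integrable over bounded time intervals, and the remainders are caloric in $Q/2$. Thus, for $\theta\le\frac14$,
\[
X(\theta r)\le C\theta^2X(r)+C_\theta(X(r)+Y(r))^{1+\frac1{2n}},\qquad Y(\theta r)\le C\theta Y(r)+C_\theta X(r).
\]
The second inequality does not require $k\le1$. Choose $\theta$ and then $\delta>0$ small. It follows that $X+\delta Y$ is at least halved in each step once it is small enough.

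For small $N$, $\iint_{3Q}u$ is small, by interpolation between $L^p$ and $L^{1+2/n}$. The second inequality and \eqref{e-E} then make $X+\delta Y$ as small as we wish at a fixed radius $r_0$. Since $N(Q(z,r))\le CX(4r)$, Lemma~\ref{l-S}~ii) gives $\sup_Qu+F\le CN$.
\end{proof}

\section{Analysis of the model}\label{s-main}

\subsection{Precise formulation and main result}

\begin{definition}
A \emph{solution} of \eqref{e-u}--\eqref{e-bc} on $[0,t_*)$ is a pair $(u,v)$ with the following properties. For every $t<t_*$, both functions belong to $L^\infty(\Omega\times(0,t))\cap L^2(0,t;H^1(\Omega))\cap H^1(0,t;H^1(\Omega)')$. They take the initial values. For all $\psi\in H^1(\Omega)$ and almost all times,
\[
\langle u_t,\psi\rangle+\int_\Omega(D\nabla u-\chi u\nabla v)\cdot\nabla\psi=0,\qquad
\langle v_t,\psi\rangle+\int_\Omega(d\nabla v\cdot\nabla\psi+\beta uv\psi)=0 .
\]
\end{definition}

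\begin{theorem}\label{t-main}
Under Assumption~\ref{a-1}, problem \eqref{e-u}--\eqref{e-bc} has exactly one solution on $[0,\infty)$. It is nonnegative and bounded on $\Omega\times(0,\infty)$, and uniformly H\"older continuous on $\overline\Omega\times[\tau,\infty)$ for each $\tau>0$. Moreover,
\[
\|u(t)-\avg_\Omega u_0\|_{L^\infty(\Omega)}+\|v(t)\|_{L^\infty(\Omega)}\to0
\]
exponentially fast as $t\to\infty$.
\end{theorem}

We shall deduce this from a scale invariant local estimate.

\begin{theorem}\label{t-loc}
Every local solution in $8Q$ satisfies $F\le CN$ and $\sup_Qu\le C(1+N)^\gamma$.
\end{theorem}

\subsection{The proof}

We first prove the packing estimate for cubes with few cells. Then we bound the flux by induction on the signal. The bound for $u$ and the global result come last. Throughout, $q=1+\frac1{2n}$.

\subsubsection*{Cubes with few cells}

Let $\Lambda$ be a large power of $2$. For a box $T$ of size $r$, the set $T\cap\{\rho<r/\Lambda\}$ is tiled, up to a null set, by at most $C\Lambda^{n+1}$ boxes of size $r/\Lambda$. We call them the \emph{children} of $T$.

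\begin{lemma}\label{l-child}
There are a structural $C_1$, independent of $\Lambda$, and a number $E_\Lambda>0$ such that $E(Q_T)\le E_\Lambda$ implies
\[
\Lambda^{1-n}\sum_{T'\text{ child of }T}N(T')^q\le C_1\Lambda^{2-2q}N(T)^q .
\]
\end{lemma}

\begin{proof}
Rescale so that $Q_T=Q$. Define $H$ by $H^{2p/n}=\Lambda^{n+2}$, and let
\[
k=HN,\qquad G(s)=\frac{ks}{k+s},\qquad \vartheta=\frac{nq}{n+1}<1,\qquad \Phi=(N+G)^\vartheta .
\]
Then $-\Phi''\ge c\,\Phi'^2/\Phi$ and $s\Phi'+s^2|\Phi''|\le C\Phi\le Ck^\vartheta$. Test the equation for $u$ with $\Phi'(u)\eta^2$, where $0\le\eta\le1$ is supported in $4Q$. For $Z=\Phi(u)$ this gives
\[
\sup_t\int Z\eta^2+\iint|\nabla\sqrt Z|^2\eta^2\le C\iint Z\big(|\nabla\eta|^2+|\eta\eta_t|\big)+Ck^\vartheta E .
\]
Take $E_\Lambda=H^{-\vartheta}$. By \eqref{e-sob} and absorption, $\iint_{3Q}Z\le CN^\vartheta$. Now let $\eta$ be a cutoff between $2Q$ and $3Q$, and $w=\eta\sqrt Z$. Then
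\[
\iint|\nabla w^{2+2/n}|\le C\|w\|_{L^{2+4/n}}^{1+2/n}\|\nabla w\|_{L^2}\le CN^q .
\]
So \eqref{e-trace} yields $\iint_{2Q\cap\{\rho<4/\Lambda\}}G(u)^q\le CN^q/\Lambda$.

We have $u\le2G(u)$ where $u\le k$. By \eqref{e-mass}, $\iint_{3Q\cap\{u>k\}}u^p\le C\Lambda^{-n-2}N^p$. Therefore
\[
N(T')^q\le C\Lambda^{-2q}\big(\avg_{4Q_{T'}}G(u)^q+N^q\big).
\]
The cubes $4Q_{T'}$ lie in $2Q\cap\{\rho<4/\Lambda\}$ and have bounded overlap. Summation proves the claim.
\end{proof}

\begin{lemma}\label{l-pack}
There is a structural $\varepsilon_1\in(0,1)$ with the following property. If $N\le\varepsilon_1$, then there is a family $\mathcal S$ of boxes, each with $8Q_T\subset4Q$ and $N(T)\le1$, such that
\[
\sum_{T\in\mathcal S}r_T^{n-1}\le CN^q,\qquad
\iint_{(Q\setminus\bigcup\mathcal S)\cap\{\rho<\kappa\}}f\le C\min(\kappa,1)^\gamma N\quad\text{for all }\kappa>0 .
\]
\end{lemma}

\begin{proof}
Fix $\Lambda$ so large that $C_1\le\Lambda^{(q-1)/2}$ and that the factor $C\theta^{2\alpha}$ in \eqref{e-Edec} is at most $\frac12$ for $\theta=1/\Lambda$. Let $\delta>0$ be a small structural number. Cover $Q\cap\{\rho<2^{-6}\}$, up to a null set, by disjoint boxes of size $2^{-6}$ that meet $Q$. They form generation $0$, and they satisfy $N(T)\le CN\le\delta$ if $\varepsilon_1$ is small. On the rest of $Q$, Proposition~\ref{p-reg} gives $\iint f\le CN$.

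Call a box \emph{good} if $N(T)\le\delta$. Generation $j+1$ consists of the children of the good boxes of generation $j$. Let $\mathcal S$ collect the boxes of all generations that are not good. They satisfy $\delta<N(T)\le C\delta\le1$.

By \eqref{e-E} and \eqref{e-Edec}, boxes of generation $j$ have $E(Q_T)\le C2^{-j}+C\delta^{p/(1+p)}$. For small $\delta$, this is at most $E_\Lambda$ from a structural generation on. In the earlier generations we use the trivial bound $N(T')\le CN(T)$. With Lemma~\ref{l-child}, the generation of size $r$ satisfies
\begin{equation}\label{e-gen}
\sum r^{n-1}N(T)^q\le Cr^{3(q-1)/2}N^q .
\end{equation}
Summing over all generations gives the first assertion.

For a good box $T$ of size $r$, let $W_T=T\cap\{\rho\ge r/\Lambda\}$. These sets are disjoint. They cover $(Q\setminus\bigcup\mathcal S)\cap\{\rho<2^{-6}\}$ up to a null set. For small $\delta$, Proposition~\ref{p-reg} gives
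\[
\sup_{W_T}u\le Cr^{-2}N(T),\qquad \iint_{W_T}f\le Cr^{n-1}N(T).
\]
Put $\omega=|\nabla u|/(u+N)+|\nabla v|$, so that $f\le C(u+N)\omega$. By \eqref{e-E} and \eqref{e-p} with $k=N$, we have $\iint_{2Q}\omega^2\le C$. Let $e_T=r^{-n}\iint_{W_T}\omega^2$ and $\tilde N_T=N(T)+r^2N$. Since $q'=q/(q-1)\ge2$,
\[
\iint_{W_T}f\le Cr^{n-1}\tilde N_T\min(1,e_T^{1/2})\le Cr^{n-1}\tilde N_T\,e_T^{1/q'} .
\]
A generation has at most $Cr^{-n-1}$ boxes, so \eqref{e-gen} also holds for $\tilde N_T$. Moreover $\sum r^{n-1}e_T\le C/r$. By H\"older's inequality, the good boxes of size $r$ contribute at most
\[
Cr^{3/(2q')}N\cdot r^{-1/q'}=Cr^{1/(2q')}N .
\]
Only sizes $r<\Lambda\kappa$ meet $\{\rho<\kappa\}$. Summing over them gives the second assertion.
\end{proof}

\subsubsection*{Induction on the signal}

For $m\le M$ consider the following statement.
\begin{quote}
$P(m)$: there is a constant $C_m$ such that $F\le C_m(1+N)$ for all local solutions, with the given structural bounds, that satisfy $v\le m$ in $8Q$.
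\end{quote}
Lemma~\ref{l-small} gives $P(m_0)$.

Let $T=T(A,0)$ be a box of size $1$ with $y_A=0$. Given $|t_0|\le2$ and a small $s\in2^{\mathbb Z}$, the \emph{row} $\mathcal R$ consists of the boxes $T'=T(A',t_0)$, where $A'$ runs through the cells of size $s$ in $A$.

\begin{lemma}\label{l-row}
For each $\delta>0$ there is $\varepsilon_0>0$ with the following property. Let $m\in[m_0,M]$, let $P(m-\varepsilon_0)$ hold with a constant $C_0$, and let $v\le m$ in $8Q_T$. Let $\lambda\in\{1,c_0/8\}$, and let $s$ be sufficiently small. Then one of the following holds.
\begin{enumerate}[(a)]
\item $N(T')\le C_s$ for all $T'\in\mathcal R$, and there are $y\in\Sigma\cap K_{4\lambda}$ and $\ell\in[100s,\lambda]$ such that $N(Q((y,t_0),\ell/10))\le\delta$.
\item With a constant $C'$ that depends only on $C_0$ and the structure,
\[
s^{n-1}\sum_{T'\in\mathcal R,\ |y_{A'}|\le\lambda}N(T')\le C's^{1/2}(1+N(T)).
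\]
\end{enumerate}
\end{lemma}

\begin{proof}
Shift time so that $t_0=0$, write $N=N(T)$, and consider the region
\[
\mathcal P=\{(x,t):\ x\in K_{3\lambda},\ \rho(x)^2\le t,\ 10^4s^2\le t\le\lambda^2\}.
\]

\emph{Case 1: $v(x_1,t_1)>m-\varepsilon_0$ at some point of $\mathcal P$.} Let $\ell=\sqrt{t_1}$ and $y=\pi(x_1)$. Apply Lemma~\ref{l-F} to $\hat Q=Q((y,0),\ell/4)$. The $L^p$ mean of $u$ over $5\hat Q\cap\{t<\ell^2/2\}$ is then at most $C\varepsilon_0^{1/2}\ell^{-2}$. For small $\varepsilon_0$, this gives $N(Q((y,0),\ell/10))\le\delta$. It also gives $u\le Cs^{-2}$ on half of $Q((y,\ell^2/4),\ell/10)$. This cube begins at a time $\ge2400s^2$, while each $4Q_{T'}$ ends at time $64s^2$. Lemma~\ref{l-H}, applied to $Q_T$, yields $N(T')\le C_s$. So (a) holds.

\emph{Case 2: $v\le m-\varepsilon_0$ in $\mathcal P$.} We show that the mass present shortly after time $0$ cannot be large, because it could not be carried away. In this case constants may depend on $C_0$.

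Let $\tau_1=2\cdot10^4s^2$, $\tau\in[\tau_1,\lambda^2/4]$ and $r\le2\lambda$. Cover $K_r\times[\tau,2\tau]$ by cubes $Q'$ of radius $\sqrt\tau/100$, centred in this set, such that the $4Q'$ have bounded overlap. The regular ones satisfy $F(Q')\le CN(Q')$. There are at most $C\tau^{-(n-1)/2}$ others. These have $8Q'\subset\mathcal P$, so $F(Q')\le C_0(1+N(Q'))$. Since $N(Q')\le C\tau^{-n/2}\iint_{4Q'}u$, we obtain
\begin{equation}\label{e-B}
\iint_{K_r\times[\tau,2\tau]}f\le C+C\sqrt\tau\sup_{\tau/2\le t\le4\tau}\int_{K_{r+\sqrt\tau}}u(t).
\end{equation}
On the other hand, $N(Q')$ is trivially at most $CN$ times a negative power of $\tau$. With \eqref{e-mass} and \eqref{e-bal}, the same covering therefore gives, for a structural $\gamma_1\ge1$,
\begin{equation}\label{e-A}
\int_{K_{7\lambda/4}}u(t)\le Ct^{-\gamma_1}(1+N),\qquad\tau_1\le t\le\lambda^2/2 .
\end{equation}
Fix an integer $J\ge8\gamma_1^2$, and let $\tau_*=s^{1/(2\gamma_1)}$. For $0\le j\le J$ put
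\[
r_j=\frac{5\lambda}4+\frac{j\lambda}{2J},\qquad\Theta_j=\sup\Big\{\int_{K_{r_j}}u(t):\ 2^{J-j}\tau_1\le t\le\lambda^2/2\Big\}.
\]
For $t\ge\tau_*$, \eqref{e-A} bounds the mass by $Cs^{-1/2}(1+N)$. For $t<\tau_*$ and $j<J$, use \eqref{e-bal} with $r=r_j$, $r'=(r_j+r_{j+1})/2$ and $t'=2^it\in[\tau_*,2\tau_*)$, and sum \eqref{e-B} over the dyadic intervals between $t$ and $t'$. For small $s$ this gives
\[
\Theta_j\le Cs^{-1/2}(1+N)+C\log(1/s)+C\sqrt{\tau_*}\,\Theta_{j+1}.
\]
By \eqref{e-A}, $\Theta_J\le Cs^{-2\gamma_1}(1+N)$. Also $\tau_*^{J/2}\le s^{2\gamma_1}$. Hence $\Theta_0\le Cs^{-1/2}(1+N)$.

Finally, let $\tau_0=2^J\tau_1$, which is a structural multiple of $s^2$. Lemma~\ref{l-H}, applied to $Q((y_{A'},0),\sqrt{\tau_0})$, gives
\[
N(T')\le Cs^{-n}\iint_{Q((y_{A'},2\tau_0),s)}u .
\]
These cubes have bounded overlap. So the sum in (b) is at most $Cs^{2-n}\Theta_0$, and (b) follows.
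\end{proof}

\begin{proposition}\label{p-flux}
$P(M)$ holds.
\end{proposition}

\begin{proof}
We take $\varepsilon_0$ from Lemma~\ref{l-row}, for a structural $\delta\le\varepsilon_1$ specified below, and prove the following claim.
\begin{quote}
For every $C_0$ there is $\varepsilon\in(0,\varepsilon_0]$ such that, for all $m\in[m_0,M]$, the statements $P(m-\varepsilon_0)$ with constant $C_0$ and $P(m-\varepsilon)$ with any constant imply $P(m)$.
\end{quote}
This suffices. Indeed, let $m^*$ be the supremum of all $m\le M$ for which $P(m)$ holds. Let $C_0$ be a constant for $P(m^*-\varepsilon_0/2)$. The claim gives $P(m)$ for $m=\min(M,m^*+\varepsilon/2)$, which forces $m=M$.

\emph{Step 1: the best constant.} Fix a local solution with $v\le m$ in a cube $8Q_0$, and a number $L\ge1$ to be chosen. Let $B$ be the least constant such that
\begin{equation}\label{e-best}
\iint_Tf\le B\,\sigma(A)\,(L+N(T))\qquad\text{for all boxes $T=T(A,t)$ with }8Q_T\subset8Q_0 .
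\end{equation}
It is finite by Lemma~\ref{l-S}~i), since $u$ is bounded. It is enough to bound $B$ independently of the solution, because $Q_0$ is covered by boundedly many boxes and regular cubes of comparable size.

Lemma~\ref{l-pack} and \eqref{e-best} show that every cube $Q'$ of radius $r'$, with $8Q'\subset8Q_0$ and $N(Q')\le\varepsilon_1$, satisfies
\begin{equation}\label{e-light}
\iint_{Q'}f\le C_2\,r'^{\,n-1}\big(1+BL\,N(Q')^q\big),
\end{equation}
where $C_2$ is structural.

\emph{Step 2: reduction to a row.} Take a box $T$ as in \eqref{e-best}. Normalize it to size $1$ and centre $0$, and write $N=N(T)$. Let $t_0$ be the largest $t\in[-2,2]$ with $\max_{\overline K_3}v(\cdot,t)\ge m-\varepsilon$. If there is none, let $t_0=-2$. Form the row $\mathcal R$ of size $s$ at time $t_0$.

A point of $T\setminus\bigcup\mathcal R$ has $\rho\ge s$, or $t\ge t_0+s^2$, or $t\le t_0-s^2$. Cover this set by at most $C_s$ cubes $Q'$ of radius $s/16$ centred in it. In the first case $Q'$ is regular. In the second, $v\le m-\varepsilon$ in $8Q'$, so $P(m-\varepsilon)$ applies. In the third, Lemma~\ref{l-F} gives $N(Q')\le C_s\varepsilon^{1/2}$, so \eqref{e-light} applies if $\varepsilon$ is small in terms of $s$. Thus
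\begin{equation}\label{e-split}
\iint_Tf\le C_*(1+N)+C_s\varepsilon^{q/2}BL+\sum_{T'\in\mathcal R}\iint_{T'}f .
\end{equation}
Here and below, $C_*$ may depend on $s$ and on the constant in $P(m-\varepsilon)$, but not on $B$. We now choose $s$ in one of two ways.

\emph{Step 3: large $N$.} Apply Lemma~\ref{l-row} with $\lambda=1$. Choose $s=s_1$ so small that (b) implies
\[
\sum_{\mathcal R}\sigma(A')N(T')\le\tfrac12\sigma(A)N
\]
for $N\ge1$. Then choose $N_0\ge1$ so large that (a) implies the same inequality for $N\ge N_0$. Since $\sum_{\mathcal R}\sigma(A')=\sigma(A)$, \eqref{e-best} gives
\begin{equation}\label{e-large}
\sum_{\mathcal R}\iint_{T'}f\le B\sigma(A)(L+N/2)\qquad\text{if }N\ge N_0 .
\end{equation}

\emph{Step 4: $N<N_0$.} Apply Lemma~\ref{l-row} with $\lambda=c_0/8$ and a small $s=s_2$. We assert that there is a cube $Q'$ of radius $r'\in[2s,1]$, with $N(Q')\le\delta$, which contains boxes of $\mathcal R$ whose cells have total measure $\sigma'\ge c_1r'^{\,n-1}$. Here $c_1$ is structural and independent of $\delta$.

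In case (a), take $Q'=Q((y,t_0),\ell/10)$. The set $\Sigma\cap K(y,\ell/20)$ lies in $A$, and the boxes whose cells meet it lie in $Q'$. In case (b), the sum has at least $cs^{1-n}$ terms. If $s_2$ is small in terms of $C_0$ and $N_0$, one of them has $N(T')\le\delta$, and we take $Q'=Q_{T'}$.

We fix $\delta$ by requiring $C_2\delta^q\le c_1/2$. By \eqref{e-light}, the selected boxes contribute at most $C_2+\frac12BL\sigma'$. All boxes of the row trivially satisfy $N(T')\le C_{s_2}N_0$. Applying \eqref{e-best} to the remaining ones, we find
\begin{equation}\label{e-mod}
\sum_{\mathcal R}\iint_{T'}f\le C_2+B\big(L\sigma(A)-\tfrac12L\sigma'+C_{s_2}N_0\,\sigma(A)\big)\le C_2+B\sigma(A)(L-1).
\end{equation}
The last inequality holds once $L$ is large in terms of $s_2$ and $N_0$, because $\sigma'\ge c_1s_2^{n-1}$.

\emph{Step 5: conclusion.} The numbers $s_1,N_0,s_2,L$ depend only on $C_0$ and the structure. Now choose $\varepsilon$ so small that \eqref{e-split} holds with $C_s\varepsilon^{q/2}L\le\sigma(A)/4$ for both $s=s_1$ and $s=s_2$. By \eqref{e-large} and \eqref{e-mod}, in either case
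\[
\iint_Tf\le C_*(1+N)+B\sigma(A)\Big(L+N-\frac{1+N}8\Big).
\]
Since $(L+N)/L\le1+N\le L+N$, the minimality of $B$ gives $B\le CC_*+(1-\frac1{8L})B$. Hence $B\le8LCC_*$, which proves the claim.
\end{proof}

\subsubsection*{From the flux to the density}

\begin{proposition}\label{p-eps}
Every local solution satisfies $F\le CN$. There is a structural $\varepsilon_2>0$ such that $N\le\varepsilon_2$ implies $\sup_Qu\le CN$.
\end{proposition}

\begin{proof}
We claim that there are structural $\theta,\varepsilon',\varepsilon''$ such that
\begin{equation}\label{e-claim}
N\le\varepsilon',\ E\le\varepsilon''\quad\Longrightarrow\quad N(\theta Q)\le N/2,\ E(\theta Q)\le\varepsilon''.
\end{equation}
This implies the proposition. Indeed, if $N$ is small, then by \eqref{e-E} and \eqref{e-Edec} the hypothesis of \eqref{e-claim} holds for all cubes $Q(z,r_0)$ with $z\in2Q$ and a structural $r_0$. Iteration and Lemma~\ref{l-S}~ii) give $\sup_Qu+F\le CN$. If $N$ is not small, Proposition~\ref{p-flux} gives $F\le CN$.

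To prove \eqref{e-claim}, let $U=u/N$ and $0<\kappa<1$. We use Lemma~\ref{l-pack}, with Proposition~\ref{p-flux} on the boxes of $\mathcal S$, and then \eqref{e-mass} and \eqref{e-trace}. This gives
\begin{equation}\label{e-ui}
\iint_Q(U+f/N)\le C,\qquad\iint_{\frac34Q\cap\{\rho<\kappa\}}(U+f/N)\le C(\kappa^\gamma+N^{q-1}).
\end{equation}
If $N$ is small in terms of $\kappa$, Proposition~\ref{p-reg} gives $U\le H$ in $Q\cap\{\rho\ge\kappa\}$, with $H=H(\kappa)\ge1$. Let $G$ be smooth and concave, with $G(s)=s$ for $s\le H$, $G$ constant for $s\ge2H$, and $|G''|\le C/H$. Then
\begin{equation}\label{e-G}
\mu\,\partial_tG(U)=\dive\big(a\nabla G(U)-UG'(U)b\nabla v\big)+R,
\end{equation}
where
\[
R=-G''(U)(a\nabla U-Ub\nabla v)\cdot\nabla U\ge-CH|\nabla v|^2 .
\]
Subtract the equation for $U$ from \eqref{e-G}, and test with a cutoff between $\frac12Q$ and $\frac34Q$. All terms other than $R$ are supported in $\{U>H\}\subset\{\rho<\kappa\}$ and are controlled by \eqref{e-ui}. Hence
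\[
\iint_{Q/2}|R|\le C(\kappa^\gamma+N^{q-1}+HE).
\]

Let $\theta\le1/32$. Let $\psi$ solve $-\mu\psi_t-\dive(a\nabla\psi)=1_{4\theta Q}/|4\theta Q|$ in $Q$, with zero final and lateral values. Then $\|\psi\|_\infty+\|\nabla\psi\|_{L^2}\le C_\theta$ and $\|\psi\|_{L^1}\le C$. By (L1), $\psi$ is bounded in $C^\alpha$ near $\frac12Q\setminus\frac14Q$, uniformly in $\theta$. Off $\Sigma$ it is caloric backward in time in the original coordinates. So $|\nabla\psi|\le C\min(\rho,1)^{\alpha-1}$ on $\frac12Q\setminus\frac14Q$. Summing \eqref{e-trace} over dyadic layers and using \eqref{e-ui}, we get $\iint_{\frac12Q\setminus\frac14Q}U|\nabla\psi|\le C$.

Now test \eqref{e-G} with $\eta\psi$, where $\eta$ is a cutoff between $\frac14Q$ and $\frac12Q$. The three terms $\mu G(U)\psi\eta_t$, $\psi\,a\nabla G(U)\cdot\nabla\eta$ and $G(U)\,a\nabla\psi\cdot\nabla\eta$ have integrals bounded independently of $\theta$. Estimating $U-G(U)$ by \eqref{e-ui}, we arrive at
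\[
\avg_{4\theta Q}U\le C+C_\theta\big(\kappa^\gamma+N^{q-1}+HE+HE^{1/2}\big).
\]
Moreover $N(\theta Q)\le\theta^2N\avg_{4\theta Q}U$. Choose $\theta$, $\kappa$, $\varepsilon''$ and $\varepsilon'$ small, in this order. Together with \eqref{e-Edec}, this proves \eqref{e-claim}.
\end{proof}

As in \cite{SWY1,SWY2}, the last step distinguishes between small signals and signals that stay almost constant from one scale to the next.

\begin{proof}[Proof of Theorem~\ref{t-loc}]
Only the bound for $u$ remains. It suffices to prove it at the centre of $Q$. Let $m=\sup_{8Q}v$. We show that there are structural $\theta$ and $\varepsilon$ such that
\begin{equation}\label{e-flat}
m\ge m_0,\quad\sup_{8\theta Q}v>m-\varepsilon\quad\Longrightarrow\quad N(\theta Q)\le\max(N/2,\varepsilon_2).
\end{equation}
Lemma~\ref{l-F} gives $\|u\|_{L^p(5Q\cap\{t<-65\theta^2\})}\le C_\theta\varepsilon^{1/2}$. Apply \eqref{e-mass} and Proposition~\ref{p-eps} to cubes of radius $\theta$ centred at time $-100\theta^2$. We find $t'\in(-101\theta^2,-99\theta^2)$ with $\int_{K_1}u(t')\le C_\theta\varepsilon^{1/2}$.

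For $0\le j\le n+1$, let $\Theta_j$ be the integral of $u$ over
\[
K_{r_j}\times\{|t|<(200+20j)\theta^2\},\qquad r_j=\frac14+\frac j{4(n+1)} .
\]
By Proposition~\ref{p-eps}, cubes $Q'$ of radius $\theta$ satisfy $\iint_{Q'}f\le C\theta^{-1}\iint_{4Q'}u$. For small $\theta$, \eqref{e-bal} therefore gives
\[
\Theta_j\le C_\theta\varepsilon^{1/2}+C\theta\,\Theta_{j+1}.
\]
Since $\Theta_{n+1}\le\iint_Qu\le CN$, we conclude that
\[
N(\theta Q)\le C\theta^{-n}\Theta_0\le C\theta N+C_\theta\varepsilon^{1/2}.
\]
This proves \eqref{e-flat}.

Now shrink the cube repeatedly, using the ratio from Lemma~\ref{l-small} if $m\le m_0$ and the ratio from \eqref{e-flat} otherwise. In each step, either $N$ is replaced by at most $\max(N/2,\varepsilon_2)$, or $m$ drops by at least $\varepsilon$. The latter happens at most $M/\varepsilon$ times, and each time $N$ grows at most by a structural factor. After at most $C(1+\log(1+N))$ steps we reach a cube with $N\le\varepsilon_2$. Proposition~\ref{p-eps} then gives $u(0)\le C(1+N)^\gamma$.
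\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}]
Constants may now depend on all data. By flattening and reflection, (L1)--(L3) hold up to $\partial\Omega$. We take $\alpha$ so small that $v_0\in C^\alpha(\overline\Omega)$, and $M=\|v_0\|_\infty$.

\emph{Local existence and uniqueness.} As in \cite{HMR}, we solve for the signal in terms of the density and insert the result into the first equation. For $\tau\le1$ and $w\in L^\infty(\Omega\times(0,\tau))$, let $V(w)$ solve \eqref{e-v} with $|w|$ in place of $u$ and with initial value $v_0$. Then $0\le V(w)\le M$. Put
\[
[g]^2=\sup_{z,r}\ r^{-n-2\alpha}\iint_{Q(z,r)\cap(\Omega\times(0,\tau))}|g|^2 .
\]
By (L1) and Caccioppoli's inequality, the map $w\mapsto\nabla V(w)$ is bounded and Lipschitz continuous from bounded sets of $L^\infty$ into this Morrey space, uniformly in $\tau$. By (L3), after extension by zero to negative times, the solution of $h_t=\dive(D\nabla h-g)$ with zero flux and $h(0)=0$ satisfies $\|h\|_\infty\le C\tau^{\alpha/2}[g]$. Hence the map which sends $w$ to the solution of
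\[
u_t=\dive\big(D\nabla u-\chi w\nabla V(w)\big),\qquad u(0)=u_0,
\]
is a contraction on a large ball of $L^\infty$ for small $\tau$.

Test the equation for the fixed point with $u/\sqrt{u^2+k^2}$. The drift contributes at most $Ck\iint|\nabla v|^2$. Letting $k\to0$ gives $\int|u(t)|\le\int u_0=\int u(t)$. So $u\ge0$, and we have a solution. The same argument shows that every solution has $u\ge0$ and is therefore a fixed point. This gives uniqueness. Harnack's inequality gives $v>0$ for $t>0$.

The existence time depends only on $\|u_0\|_\infty$ and $\|v_0\|_{C^\alpha}$. In view of (L1), the maximal existence time $t_*$ can be finite only if $u$ is unbounded.

\emph{Global bound.} Let $\tau$ be a local existence time and $\tau\le t_1<t_*$. Continue the solution from $t_1$ to all later times with $\chi=0$. This only requires solving two linear equations, and it preserves the mass and the bound $v\le M$. The continued pair is a local solution in finitely many charts covering $\overline\Omega$. For cubes of a fixed small radius, centred at times $t\ge\tau$, we have $N\le C\|u_0\|_{L^1}$. Theorem~\ref{t-loc} now bounds $u$ on $\Omega\times[\tau,t_1]$ independently of $t_1$. Thus $t_*=\infty$ and $u$ is bounded. H\"older continuity follows from Lemma~\ref{l-S}~i) and (L1).

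\emph{Convergence.} Let $\bar u=\avg_\Omega u_0>0$. For $t\ge1$, uniform H\"older continuity shows that $u(t)\ge\bar u/2$ on a set whose measure is bounded below. By Poincar\'e's inequality,
\[
\frac d{dt}\int v^2=-2\int\big(d|\nabla v|^2+\beta uv^2\big)\le-c\int\big(|\nabla v|^2+v^2\big).
\]
Since $u$ is bounded, we also have
\[
\frac d{dt}\int(u-\bar u)^2\le-c\int(u-\bar u)^2+C\int|\nabla v|^2 .
\]
Adding a large multiple of the first inequality to the second gives exponential decay in $L^2$. Interpolation with the H\"older bounds gives exponential decay in $L^\infty$.
\end{proof}

\section{Concluding remarks}\label{s-end}

We finish with some comments on the scope of the result.
\begin{enumerate}[i)]
\item \emph{Special cases.} Theorem~\ref{t-main} covers layered media, checkerboards and polyhedral junctions of any number of materials, with arbitrary contrasts. The sensitivity may vanish in some of the materials. For $\Sigma_0=\emptyset$, it extends the global existence result of \cite{SWY2} to all Lipschitz domains.
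\item \emph{Use of the constant coefficients.} They enter only in Proposition~\ref{p-reg} and in the gradient bound for $\psi$ in Proposition~\ref{p-eps}. The other estimates use only ellipticity, the boundedness of $b$ and the bounds for $\mu$ and $\beta$.
\item \emph{The dimension of the interfaces.} The flux scales like $r^{n-1}$, and the induction rests on the identity $\sum\sigma(A')=\sigma(A)$. Codimension one is therefore the limit of this argument. Rectifiability of $\Sigma_0$ is not needed.
\item \emph{Questions not settled here.} We do not treat arbitrary measurable coefficients, general matrix-valued sensitivities or prescribed boundary values for the signal. In the first two cases Proposition~\ref{p-reg} is missing. In the third, the boundary restores the signal, so its supremum need not drop.
\end{enumerate}

\end{document}
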